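# Ultrawide dark solitons in a dipolar Bose gas at any contact strength and any dipolar range

Claude

*Autonomous unpublished manuscript*

## Abstract

We study dark solitons of the nonlocal Lieb-Liniger Gross-Pitaevskii equation with the full quasi-1D dipolar potential. We prove that they exist at every nonzero subsonic velocity, and we determine when motionless ones exist. The zero-range approximation predicts a width that diverges logarithmically on both sides of a critical dipolar strength. We show that any nonzero range changes this behaviour. The width then diverges on one side only, as an inverse square root, with a prefactor equal to the transverse oscillator length. A black soliton of bounded width survives through the critical point. Just beyond that point there are at least three motionless solitons, and the two ultrawide ones are disconnected from the ordinary solitons.

## Introduction

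This Letter asks how wide a dark soliton can be when the dipolar interaction keeps its true range.

In a narrow waveguide, contact repulsion and dipolar attraction can bind a Bose gas into a quantum droplet. Strong repulsion is commonly treated with the Lieb-Liniger Gross-Pitaevskii equation (LLGPE) [1], whose local nonlinearity is the exact chemical potential of the contact gas [2].

Kopyciński, Łebek, Górecki and Pawłowski [3] found its dark solitons for infinite repulsion and zero dipolar range. Their motionless soliton becomes logarithmically wide as the background pressure approaches zero. It is black at positive pressure. At negative pressure it is gray, and is a "bubble" in the sense of Barashenkov and Makhankov [4].

Wide solitons and bubbles were later studied in Bose-Bose mixtures [5,6], together with their stability [7]. These works use local equations, as do the later analytical treatments of the dipolar model in Ref. [8]. Dipolar dark solitons have also been computed in mean-field theory [9]. For nonlocal cubic equations, de Laire and Mennuni, and de Laire and López-Martínez, proved existence results, including existence at almost every subsonic speed for general kernels [10]. Those equations have no zero-pressure liquid and hence no critical point of the above kind.

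Here we remove both approximations made in Ref. [3]. The two banks of a wide soliton overlap exponentially weakly, but they attract each other algebraically, so the dipolar tail always decides the width. A similar role of long-range forces is well known in wetting and premelting [11]. We turn this mechanism into theorems about the LLGPE. All proofs are in the Supplemental Material.

## Framework

### Nonlocal Lieb-Liniger Gross-Pitaevskii equation

We work on the infinite line and set $\hbar=m=\rho_0=1$, where $\rho_0$ is the background density. The LLGPE reads

$$
i\partial_t\Phi=-\tfrac12\partial_{xx}\Phi+\mu(|\Phi|^2)\Phi-\alpha\,(K*|\Phi|^2)\Phi. \tag{1}
$$

Here $\mu$ is the Lieb-Liniger chemical potential at contact strength $\gamma\in(0,\infty]$, and $\alpha>0$ is the dipolar strength, called $\gamma_{\rm dd}$ in Ref. [3]. The quasi-1D dipolar potential used there can be written as

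$$
K(x)=\frac1{2\sigma}\int_0^\infty s^2e^{-s^2/2-s|x|/\sigma}\,ds, \tag{2}
$$

where $\sigma=\rho_0l_\perp$ is the transverse oscillator length in our units. It has unit integral and the tail $\sigma^2/|x|^3$.

We use only the following properties of $\mu$:

$$
\mu\in C^1[0,1],\qquad \mu(0)=0,\qquad \mu'\ge0\ \text{ is strictly increasing}. \tag{3}
$$

They are evident for $\gamma=\infty$, where $\mu=\pi^2\rho^2/2$. We verify them for finite $\gamma$ in the Supplemental Material.

### Dark solitons

By a *soliton* we mean a single travelling dip,

$$
\Phi=\psi(x-vt)\,e^{-i[\mu(1)-\alpha]t},\qquad \psi\in C^2 .
$$

Its density $\rho=|\psi|^2$ is even and nondecreasing on $[0,\infty)$, with $\rho(0)<1$. At infinity, $\rho\to1$ and $\psi'\to0$.

The *width* $X$ is the full width at half depth, defined by $\rho(X/2)=[1+\rho(0)]/2$. A motionless soliton is *black* if $\rho(0)=0$. Otherwise it is a *bubble*, the motionless anomalous soliton of Ref. [3].

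## Results

### Speed of sound and pressure

Define

$$
\alpha_c=2\int_0^1\rho\,\mu'(\rho)\,d\rho,\qquad \alpha_s=\mu'(1),\qquad \kappa=\sqrt{2[\alpha_c-\mu(1)]}. \tag{4}
$$

By (3), $\mu(1)<\alpha_c<\alpha_s$. For $\gamma=\infty$ we have $\alpha_c=2\pi^2/3$, $\alpha_s=\pi^2$ and $\kappa=\pi/\sqrt3$.

The background has pressure $P=(\alpha_c-\alpha)/2$ and speed of sound $c=\sqrt{\alpha_s-\alpha}$. We consider $0<\alpha<\alpha_s$, where there is no phonon instability.

### Dark soliton solutions

**Theorem 1.** *Let $\gamma\in(0,\infty]$ and $\sigma>0$.*

*(a) A soliton exists at every velocity $0<|v|<c$.*

*(b) A bubble exists if and only if $\alpha>\alpha_c$.*

*(c) There is a threshold $\alpha_b$, with $\alpha_c<\alpha_b<\alpha_s$, such that a black soliton exists if and only if $\alpha\le\alpha_b$. These black solitons can be chosen with widths bounded over the whole interval $(0,\alpha_b]$.*

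At zero range, the black soliton ceases to exist at $\alpha_c$. The reason it now survives is visible in an exact force balance, which every soliton obeys:

$$
\tfrac12|\psi'(0)|^2=W(\rho(0))+\alpha\int_0^\infty\!\!\int_0^\infty\Lambda(y+z)\,\rho'(y)\rho'(z)\,dy\,dz. \tag{5}
$$

Here

$$
W(\rho)=\int_\rho^1(s-\rho)[\mu'(s)-\alpha]\,ds,\qquad \Lambda(x)=\int_x^\infty K(y)\,dy,
$$

so that $W(0)=P$. The double integral is the attraction between the banks. It is positive and can compensate a negative pressure.

### Soliton width

**Theorem 2.** *Fix $\gamma$, $\sigma_0>0$ and $\delta>0$. Take any sequence of subsonic solitons with $0<\sigma\le\sigma_0$, $\rho(0)\le1-\delta$ and $X\to\infty$. The parameters $\alpha$, $v$ and $\sigma$ may vary along it. Then*

$$
\alpha-\alpha_c=\frac{\alpha_c\sigma^2}{X^2}\left[1+O(X^{-1})\right]+r, \tag{6}
$$

*where each of $|r|$, $|v|$ and $\rho(0)$ is at most $e^{-[\kappa-o(1)]X}$. For bubbles $r=+e^{-[\kappa+o(1)]X}$, and for black solitons $r=-e^{-[\kappa+o(1)]X}$.*

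The depth condition excludes only shallow, nearly sonic solitons. It holds automatically when $c^2-v^2$ stays away from zero.

Keeping only $r$ in Eq. (6) gives $X\simeq\kappa^{-1}\ln(1/|\alpha-\alpha_c|)$, which is the law of Ref. [3]. At any fixed $\sigma>0$, however, the first term dominates, and it is positive. Solitons of depth at least $\delta$ therefore have bounded width throughout $\alpha\le\alpha_c$. The divergence occurs on the other side.

**Theorem 3.** *(a) Fix $\gamma$ and $\sigma>0$. As $\alpha\downarrow\alpha_c$, every bubble has width*

$$
X=\frac{\sigma}{\sqrt{\alpha/\alpha_c-1}}+O(1). \tag{7}
$$

*For every $\alpha>\alpha_c$ close enough to $\alpha_c$, there is also a black soliton obeying Eq. (7).*

*(b) Fix $\gamma$ and let $\sigma\to0$. Every black soliton at $\alpha=\alpha_c$ has width $X=[2/\kappa+o(1)]\ln(1/\sigma)$, and*

$$
\frac{\alpha_b}{\alpha_c}-1=\frac{\kappa^2\sigma^2}{4\ln^2\sigma}\,[1+o(1)]. \tag{8}
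$$

In physical units, the leading term of Eq. (7) is $l_\perp(\alpha/\alpha_c-1)^{-1/2}$. The contact strength enters only through the position of the critical point. The limits $\sigma\to0$ and $\alpha\to\alpha_c$ thus do not commute.

Slightly above $\alpha_c$ there are at least three motionless solitons: a black one of bounded width, an ultrawide black one, and an ultrawide bubble. The zero-range equation has only the bubble.

### Branches of the dispersion relation

At zero range, the bubble ends an anomalous subbranch that is joined continuously to the sonic limit [3]. For $\sigma>0$ and $\alpha$ slightly above $\alpha_c$, this connection is broken.

Indeed, Theorem 2 gives a constant $X_0$, independent of $\alpha$, with the following property. Any soliton with $\rho(0)\le1/2$ and $X>X_0$ obeys Eq. (7) and has exponentially small $\rho(0)$ and $|v|$. For $\alpha$ close to $\alpha_c$, such a soliton therefore has $\rho(0)\le1/4$ and $X\ge2X_0$.

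At fixed $\alpha$, a family of solitons that is continuous in the uniform norm cannot cross this gap. No such family leads from an ultrawide soliton to the black soliton of bounded width, or to the sonic limit.

### Dark soliton in the bulk of a quantum droplet

The bulk of an infinitely large droplet has zero pressure, so it corresponds to $\alpha=\alpha_c$. At zero range this background carries no motionless soliton. Equation (5) without its last term excludes a bubble, and it forces $\psi(0)=\psi'(0)=0$ for a black soliton.

For every $\sigma>0$, Theorem 1 shows that the self-bound liquid supports a stationary black soliton of finite width. The density vanishes at one point, and the dipolar attraction holds the two halves together.

## Conclusions

We have established the dark solitons of the nonlocal LLGPE at every contact strength and every dipolar range. The two-sided logarithmic divergence of the zero-range theory is replaced by the one-sided power law (7). Black solitons persist to a sharp threshold at negative pressure, and near the critical point the ultrawide solitons form a separate family.

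These results concern single-dip solutions of Eq. (1) on an infinite background. We have not addressed uniqueness, dynamical stability, droplets of finite size, or the accuracy of Eq. (1) for the many-body problem.

---

# Supplemental Material

Throughout, $C$ denotes a constant that is uniform along the sequence under consideration.

## First integral and compactness

Inserting $1-s^2/2\le e^{-s^2/2}\le1$ into Eq. (2) gives, for $x>0$,

$$
K(x)\le\frac{\sigma^2}{x^3},\qquad \frac{\sigma^2}{2x^2}\Big(1-\frac{3\sigma^2}{x^2}\Big)\le\Lambda(x)\le\frac{\sigma^2}{2x^2}. \tag{S1}
$$

Also $\int|x|K=2\int_0^\infty\Lambda=\sigma\sqrt{\pi/2}$.

**Amplitude equation.** A soliton solves

$$
\tfrac12\psi''-iv\psi'=U\psi,\qquad U=\mu(\rho)-\mu(1)+\alpha K*(1-\rho). \tag{S2}
$$

Multiplying by $\bar\psi$ and integrating the imaginary part gives

$$
\operatorname{Im}(\bar\psi\psi')=v(\rho-1). \tag{S3}
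$$

A nonzero solution of the linear equation (S2) cannot vanish on an interval. Hence $a=|\psi|$ is positive for $x>0$. There the phase gradient is $v(1-1/\rho)$, and

$$
\tfrac12a''=[V'(\rho)+\alpha(\rho-K*\rho)]\,a,\qquad V=W-\frac{v^2(1-\rho)^2}{2\rho}. \tag{S4}
$$

The potential factorizes as

$$
V=\tfrac12(1-\rho)^2\Big[G(\rho)-\alpha-\frac{v^2}{\rho}\Big],\qquad G(\rho)=2\int_0^1s\,\mu'\big(\rho+(1-\rho)s\big)\,ds.
$$

We have $G(0)=\alpha_c$ and $G(1)=\alpha_s$. By (3),

$$
G'(\rho)=\frac2{1-\rho}\int_0^1(2s-1)\,\mu'\big(\rho+(1-\rho)s\big)\,ds>0.
$$

Consequently $V(1)=V'(1)=0$, and

$$
0<\rho<1\ \text{ and }\ V(\rho)\le0\quad\Longrightarrow\quad V'(\rho)>0. \tag{S5}
$$

For $x>0$,

$$
(K*\rho)'(x)=\int_0^\infty[K(x-y)-K(x+y)]\rho'(y)\,dy>0. \tag{S6}
$$

At a zero $x>0$ of the nonnegative function $a'$, differentiating (S4) would give $a'''<0$, which is impossible at a minimum. Thus $a'>0$ for $x>0$, and $X$ is well defined.

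**First integral.** Define

$$
S(x)=-\int_0^\infty\!\!\int_0^\infty K'(s+t)[\rho(x)-\rho(x-s)][\rho(x)-\rho(x+t)]\,ds\,dt. \tag{S7}
$$

The weight $-K'(s+t)$ is positive with total mass $1/2$, so $|S|\le1/2$. Writing both brackets as integrals of $\rho'$ gives

$$
S(x)=-\int_{y<x}\int_{z>x}\Lambda(z-y)\rho'(y)\rho'(z)\,dz\,dy.
$$

An integration by parts gives

$$
K*\rho-\rho=I',\qquad I(x)=\int_0^\infty\Lambda(t)[\rho(x+t)-\rho(x-t)]\,dt.
$$

Therefore $S'=(\rho-K*\rho)\rho'$, and (S4) has the first integral

$$
H=\tfrac12a'^2-V(\rho)-\alpha S. \tag{S8}
$$

For a soliton $H=0$, that is, $\frac12|\psi'|^2=W+\alpha S$. At $x=0$ this is Eq. (5).

If $\rho(0)>0$, then $a'(0)=0$ and $V(\rho(0))=-\alpha S(0)\le0$. Hence

$$
G(\rho(0))\le\alpha+v^2/\rho(0). \tag{S9}
$$

This excludes bubbles for $\alpha\le\alpha_c$. It also keeps $\rho(0)$ away from 1 when $c^2-v^2$ stays away from zero.

Finally, put $q=a'/a$. Dividing (S4) by $a$ and integrating gives, for $x>0$,

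$$
-2\int_x^\infty V'(\rho)\,dy=q(x)-\int_x^\infty q^2\,dy+2\alpha I(x),\qquad 0\le I(x)\le C\sigma. \tag{S10}
$$

**Lemma 1 (end states).** *Let $0\le\rho\le1$. Suppose that near $+\infty$, or near $-\infty$, the amplitude is monotone and satisfies (S4) and (S8) with $H\ge0$. Then at that end either $\rho\to1$ and $H=0$, or $\rho\to0$ and $H=-V(0)$.*

*Proof.* Let $\rho_\infty$ be the limit. Then $K*\rho\to\rho_\infty$ and $S\to0$, while $a'\to0$ along a sequence. So $V(\rho_\infty)=-H\le0$. If $\rho_\infty>0$, then $a''$ has a limit, which must vanish. Thus $V'(\rho_\infty)=0$, and (S5) gives $\rho_\infty=1$. ∎

For the potential in (S4), the second alternative requires $v=0$, since otherwise $V(0)=-\infty$.

**Compactness.** By (S8) and (S2), solitons with bounded $\alpha$, $v$ and $\sigma$ are bounded in $C^2$. After arbitrary translations, a subsequence converges in $C^1_{\rm loc}$. Equations (S2), (S3) and $\frac12|\psi'|^2=W+\alpha S$ pass to the limit by dominated convergence, using the form (S7). If $\sigma\to0$, they hold in the limit with $K*\rho=\rho$ and $S=0$.

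In particular, Lemma 1 shows that *solitons of bounded width and depth at least $\delta$ have a subsequence converging to a soliton*.

## Derivation of the width law

We prove Theorem 2. Put $h=X/2$.

**Step 1: the banks.** Any limit of the translates $\rho(h+\cdot)$ is nondecreasing on the line, has $H=0$, and takes a value in $[1/2,1-\delta/2]$ at the origin. By Lemma 1 it rises from 0 to 1, and its parameters satisfy $v=0$ and $W(0)=0$.

This applies to every subsequence. Hence $v\to0$ and $\alpha\to\alpha_c$. Moreover, for each $\varepsilon>0$ there is a $Y$ such that, for all late members of the sequence,

$$
\rho(h-Y)\le\varepsilon,\qquad \rho(h+Y)\ge1-\varepsilon.
$$

**Step 2: the gap.** On $[0,h-2Y]$ we have $\rho\le\varepsilon$ and $K*\rho\le\varepsilon+2\Lambda(Y)$. Fix $0<k_-<\kappa<k_+$. For small $\varepsilon$ and large $Y$, it follows that on this interval

$$
k_-^2\le2U-v^2,\qquad 2U\le k_+^2 .
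$$

There $a''=[2U+v^2(\rho^{-2}-1)]a\ge k_-^2a$. Since $a(0)=0$ or $a'(0)=0$, comparison with $\cosh(k_-x)$ gives

$$
a(x)\le Ce^{-k_-(h-x)},\qquad x\ge0. \tag{S11}
$$

Equation (S2) has bounded coefficients, so $|\psi'|$ and $|\psi''|$ obey the same bound. Using (S3) and $\rho'(0)=0$, we obtain

$$
\rho(0)+|\psi'(0)|^2+|v|\le Ce^{-k_-X},\qquad \rho'(x)\le Cx\,e^{-2k_-(h-x)}. \tag{S12}
$$

If $v=0$, the function $f=a'+k_+a$ satisfies $f'\le k_+f$ on $[0,h-2Y]$ and $f'\le Cf$ on $[h-2Y,h]$. Since $a(h)\ge1/\sqrt2$,

$$
\rho(0)+|\psi'(0)|^2\ge C^{-1}e^{-k_+X}. \tag{S13}
$$

**Step 3: the outer tail.** We have $V''=\mu'-\alpha-v^2/\rho^3$, which is close to $\alpha_s-\alpha_c>0$ near $\rho=1$. So for large $Y$, $-V'(\rho)\ge(1-\rho)/C$ when $x\ge h+Y$. Equation (S10) at $x=h+Y$ then bounds $\int_h^\infty(1-\rho)$. Together with (S11), this yields

$$
\int_0^\infty|y-h|\,\rho'(y)\,dy\le\int_0^h\rho+\int_h^\infty(1-\rho)\le C. \tag{S14}
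$$

**Step 4: the force balance.** We split the double integral $S(0)$ in Eq. (5).

Where $\min(y,z)<h/2$, we use $\Lambda(y+z)\le\sigma^2/(8yz)$. By (S12), $\int_0^{h/2}\rho'/y\le Ce^{-k_-h}$, and $\int_{h/2}^\infty\rho'/y\le2/h$. This part is therefore $O(\sigma^2e^{-k_-h})$.

Where $y,z\ge h/2$, we use

$$
|\Lambda(y+z)-\Lambda(X)|\le K(h)\big(|y-h|+|z-h|\big),\qquad \int_{h/2}^\infty\rho'=1-O(e^{-k_-h}).
$$

Equations (S1) and (S14) now give

$$
2S(0)=\frac{\sigma^2}{X^2}\left[1+O(X^{-1})\right].
$$

Since $2W(0)=\alpha_c-\alpha$ and $2W'(0)\to\kappa^2$, Eq. (5) becomes

$$
(\alpha-\alpha_c)[1-2S(0)]=2\alpha_cS(0)+[\kappa^2+o(1)]\rho(0)-|\psi'(0)|^2.
$$

This is Eq. (6), with $r$ equal to the last two terms divided by $1-2S(0)$. A bubble has $\psi'(0)=0$, and a black soliton has $\rho(0)=0$. The claims about $r$, $v$ and $\rho(0)$ follow from (S12) and (S13), because $k_\pm$ can be taken arbitrarily close to $\kappa$. ∎

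**Bubbles near the critical point.** Let $\alpha\downarrow\alpha_c$ with $\sigma\le\sigma_0$. By (S9), bubbles have $\rho(0)\to0$. Their widths diverge, since otherwise a limit would be a soliton with $\psi(0)=\psi'(0)=0$. So Theorem 2 applies to them. At fixed $\sigma$, solving Eq. (6) for $X$ gives Eq. (7).

## Construction of moving solitons and bubbles

We look for a solution on the boundary of a basin of attraction, a familiar idea in order-preserving dynamics [12].

Let $V$ have a Lipschitz derivative on $[0,1]$, with $V(1)=V'(1)=0$, and let it satisfy (S5). Lemma 1 remains valid for such $V$.

Let $D_R\subset C^1[0,R]$ consist of the nondecreasing functions with $0\le a\le1$ and $a(R)=1$ that satisfy one fixed condition at the origin, either $a'(0)=0$ or $a(0)=0$. This set is closed and convex. We extend $\rho=a^2$ evenly, and by 1 for $|x|>R$.

Define $Ta=b$ as the solution, with the same boundary conditions, of

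$$
-b''+Mb=N(a)\equiv[M-2V'(\rho)-2\alpha\rho+2\alpha K*\rho]\,a.
$$

For large $M$, the map $N$ preserves order and takes values in $[0,M]$. By the formula in (S6), $N(a)$ is nondecreasing in $x$. The maximum principle gives $0\le b\le1$, so $b'\ge0$ at both ends. Applied to $b'$, it then gives $b'\ge0$ everywhere. Thus $T$ maps $D_R$ continuously into itself, and its image is bounded in $C^2$. Its fixed points solve (S4).

Consider the energy

$$
F(a)=\int_0^R\Big[\tfrac12a'^2+V(\rho)\Big]dx+\frac\alpha8\iint_{\mathbb R^2}K(x-y)[\rho(x)-\rho(y)]^2\,dx\,dy.
$$

Its nonkinetic part has the $L^2$ gradient $Ma-N(a)$, which is Lipschitz with a constant $C$ independent of $M$. Testing the equation for $b$ against $b-a$ gives

$$
F(Ta)\le F(a)-(M-C/2)\,\|Ta-a\|_{L^2}^2.
$$

Take $M>C/2$. Since $F$ is bounded below on $D_R$, every orbit of $T$ accumulates at a fixed point.

**Lemma 2.** *Suppose $V(0)<0$. For large $R$, let $O_R\subset D_R$ be nonempty, relatively open and invariant under $T$. Suppose $F\ge-C_0$ on $O_R$, with $C_0$ independent of $R$.*

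*(i) For large $R$ there is a fixed point $a_R\notin O_R$ with $F(a_R)\ge-C_0$.*

*(ii) If $a_R(\ell_R)=\theta$ for a fixed $\theta\in(0,1)$, then $\ell_R$ stays bounded as $R\to\infty$. A subsequence of $a_R$ converges to a nondecreasing solution of (S4) on the half-line, with $a(\infty)=1$ and $H=0$.*

*Proof.* (i) Let $B$ be the set of points whose orbits enter $O_R$. It is open, and both $B$ and its complement are invariant. Since $F$ decreases along orbits, $F\ge-C_0$ on $\bar B$.

A profile that vanishes on $[0,R-1]$ and rises in a fixed way on $[R-1,R]$ has $F=V(0)R+O(1)$. So $B\ne D_R$ for large $R$. As $D_R$ is connected, $\partial B$ is nonempty. It is closed and invariant, so it contains a fixed point.

(ii) The $a_R$ are uniformly bounded in $C^2$. Since $V(1)=S(R)=0$, their first integrals are $H_R=a_R'(R)^2/2\ge0$.

Suppose $\ell_R\to\infty$ along a subsequence, and take a limit of $a_R(\ell_R+\cdot)$. By Lemma 1 it tends to 0 at $-\infty$, and $H=-V(0)>0$. After passing to a further subsequence, there are two cases.

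- If $R-\ell_R\to\infty$, Lemma 1 at $+\infty$ gives $H=0$, a contradiction.
- If $R-\ell_R$ is bounded, then $V(\rho_R)\le V(0)/2$ on $[0,R]$ outside a set of bounded length. The other two terms of $F$ are bounded, because $\int a'^2\le\sup a'$ and $\int[\rho(x)-\rho(x-y)]^2dx\le2|y|$. Hence $F(a_R)\to-\infty$, again a contradiction.

So $\ell_R$ is bounded, and Lemma 1 applied to the untranslated limit finishes the proof. ∎

**Proof of Theorem 1(a) and (b).** If $v=0$ and $\alpha>\alpha_c$, take $V=W$. If $0<|v|<c$, choose a small $\rho_1$ with $V(\rho_1)<-\alpha/2$, and replace $V$ on $[0,\rho_1]$ by its tangent line at $\rho_1$. In both cases $V(0)<0$ and (S5) holds.

Since $V''(1)=c^2-v^2>0$, there is $\theta<1$ with $V'<0$ on $[\theta^2,1)$. Use the condition $a'(0)=0$, and put $O_R=\{a:a(0)>\theta\}$. On this set $F\ge0$. It is invariant, because $N(a)\ge Ma(0)$ there, and hence $Ta\ge a(0)$.

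Lemma 2 gives a solution with $a(0)\le\theta$, $a'(0)=0$ and $a(\infty)=1$. Uniqueness for the linear equation gives $a(0)>0$. For $v\neq0$, Eq. (S8) gives $V(\rho(0))=-\alpha S(0)\ge-\alpha/2$. So $\rho(0)>\rho_1$, and the modification of $V$ plays no role.

Extending $a$ evenly and adding the phase $v\int_0^x(1-1/\rho)$ produces the soliton. Nonexistence in (b) was shown in (S9). ∎

## Black solitons

Now $v=0$, $V=W$, and we use the condition $a(0)=0$. Write $U_\alpha[w]$ for the potential in (S2) with density $w^2$.

Call $w$ a *subsolution* at $\alpha$ if it is $C^1$, piecewise $C^2$ and strictly increasing from $w(0)=0$ to $w(\infty)=1$, and if

$$
\tfrac12w''\ge U_\alpha[w]\,w.
$$

The amplitude of a black soliton is a subsolution. A subsolution remains one when $\alpha$ is decreased.

If $a\in D_R$ and $a\ge w$, the maximum principle gives

$$
Ta-w\ge[1-w(R)]\,\frac{\sinh(\sqrt Mx)}{\sinh(\sqrt MR)}.
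$$

Hence $Ta$ belongs to the open invariant set

$$
O_R^w=\{a\in D_R:\ a>w\text{ on }(0,R],\ a'(0)>w'(0)\}. \tag{S15}
$$

The orbit of $w/w(R)$ accumulates at a fixed point above $w$. Letting $R\to\infty$ and extending oddly, we conclude that *above every subsolution there is a black soliton*.

The next lemma creates a subsolution by inserting a node into a bubble.

**Lemma 3.** *Take bubbles with strengths $\alpha_1\downarrow\alpha_c$, ranges $\sigma\le\sigma_0$, amplitudes $a$ and widths $X$. Fix $0<k<\kappa$. For all late members there is a subsolution $w\le a$ at $\alpha=\alpha_1-e^{-kX}$, and it is convex on $[0,X/4]$.*

*Proof.* We know that $h=X/2\to\infty$. For late members, $1-\rho\ge1/4$ on $[0,h]$. Since $\rho'$ is uniformly bounded, there is a fixed $d\in(0,1]$ with $\rho\ge1/4$ on $[h-d,h]$.

Set $w=a\chi$, where

$$
\chi(0)=0,\qquad \rho\chi'=A\min\{1,(h-x)/d\}\ \text{ on }[0,h],\qquad \chi=1\ \text{ on }[h,\infty).
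$$

The constant $A$ is fixed by continuity at $h$. From $\chi(1)\le1$ and (S11) we get $A\le\rho(1)\le Ce^{-k_-X}$, where we choose $k<k_-<\kappa$.

Since $\rho$ increases, $1-\chi(x)\le Ah/\rho(x)$. Therefore $0\le\rho-w^2\le8Ah(1-\rho)$ everywhere. Using $\mu(w^2)\le\mu(\rho)$, we obtain

$$
\begin{aligned}
\frac{w''}{2w}-U_\alpha[w]&=U_{\alpha_1}[a]-U_\alpha[w]+\frac{(\rho\chi')'}{2\rho\chi}\\
&\ge(\alpha_1-\alpha-8\alpha_sAh)\,K*(1-\rho)+\frac{(\rho\chi')'}{2\rho\chi}.
\end{aligned}
$$

The last term vanishes outside $[h-d,h]$. On that interval $\chi\ge1/2$, so the term is at least $-4A/d$, while $K*(1-\rho)\ge\frac14\int_0^hK\ge1/10$. Since $Ah=o(e^{-kX})$, the right side is nonnegative.

Finally, on $[0,h/2]$ we have $w''=2U_{\alpha_1}[a]\,w\ge0$ by Step 2. ∎

**Proof of Theorem 1(c).** Let $\alpha_b$ be the supremum of the strengths $\alpha<\alpha_s$ that admit a black soliton. At fixed $\sigma$, Eq. (6) gives $\alpha_1-e^{-kX}>\alpha_c$ in Lemma 3. Hence $\alpha_b>\alpha_c$.

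By Theorem 2, black solitons have bounded widths as $\alpha\to\alpha_b$. Compactness gives a black soliton at $\alpha_b$. It is a subsolution at every smaller $\alpha$, so each such $\alpha$ admits a black soliton that is no wider.

It remains to exclude $\alpha_b=\alpha_s$. At $\alpha=\alpha_s$ we have $W'\ge0$ on $[0,1]$, so (S10) gives $q(x)\le\int_x^\infty q^2$. Therefore

$$
\sup_{y\ge x}q(y)\le\ln\frac1{a(x)}\ \sup_{y\ge x}q(y).
$$

For large $x$ this contradicts $q>0$. ∎

**Proof of Theorem 3(a).** Bubbles were treated above, so we construct the wide black soliton. Fix $\theta<1$ with $\theta^2\mu'(\theta^2)>(\alpha_c+\alpha_s)/2$, and put $p=\sqrt{2\alpha_s}$.

Let $L>0$ be given. In Lemma 3, convexity gives $w(x)\le x\,a(L)/L$ on $[0,L]$, and $a(L)\to0$. We can therefore fix one function $w$ such that

$$
w(x)\le\theta\,\frac{\sinh px}{\sinh pL}\quad\text{on }[0,L], \tag{S16}
$$

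and such that $w$ is a subsolution for all $\alpha$ in an interval $(\alpha_c,\alpha_2)$, with $\alpha_2<(\alpha_c+\alpha_s)/2$.

Fix $\alpha$ in this interval, so that $W(0)<0$. Since $w\to1$ and $W\ge0$ near 1, the energy is bounded below on $O_R^w$ uniformly in $R$. Lemma 2(i) gives a fixed point $u\notin O_R^w$. Every fixed point above $w$ lies in $O_R^w$, so $u<w$ somewhere.

We claim that $u(L)<\theta$. Suppose not. Since $u''\le p^2u$, comparison and (S16) give $u\ge w$ on $[0,L]$. The ratio $u/w$ then attains its minimum $s<1$ at a point of $(L,R)$, where $\theta\le u<w$. At that point $u''/u\ge w''/w$, with one-sided derivatives if needed. Also $w^2-u^2\le1-s^2$ on the whole line. Hence, at that point,

$$
0\le U_\alpha[u]-U_\alpha[w]=\mu(u^2)-\mu(w^2)+\alpha K*(w^2-u^2)\le(1-s^2)\big[\alpha-\theta^2\mu'(\theta^2)\big]<0.
$$

This contradiction proves the claim.

Lemma 2(ii) now gives a black soliton with $u(L)\le\theta$. As $L$ was arbitrary, we can choose one for each $\alpha$ near $\alpha_c$, with $L\to\infty$ as $\alpha\downarrow\alpha_c$. The widths diverge, since otherwise a limit would be a soliton with amplitude at most $\theta$ everywhere. Theorem 2 then gives Eq. (7). ∎

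**Proof of Theorem 3(b).** Consider black solitons with $\alpha\ge\alpha_c$ and $\sigma\to0$. Their widths diverge. Otherwise a limit would be a zero-range soliton with $\psi(0)=0$ and $|\psi'(0)|^2=\alpha_c-\alpha\le0$, which is impossible. Theorem 2 gives

$$
0\le\alpha-\alpha_c=\frac{\alpha_c\sigma^2}{X^2}[1+o(1)]-e^{-[\kappa+o(1)]X}.
$$

Taking logarithms yields $X\ge[2/\kappa-o(1)]\ln(1/\sigma)$, with asymptotic equality when $\alpha=\alpha_c$. Inserting this bound at $\alpha=\alpha_b$ proves the upper bound in Eq. (8).

For the lower bound, fix $\varepsilon\in(0,1)$ and take bubbles at

$$
\alpha_1=\alpha_c\Big[1+(1-\varepsilon)\frac{\kappa^2\sigma^2}{4\ln^2\sigma}\Big].
$$

For them $r>0$, so Eq. (6) gives

$$
X\ge\frac{2-o(1)}{\kappa\sqrt{1-\varepsilon}}\,\ln\frac1\sigma .
$$

Choose $k$ with $\kappa\sqrt{1-\varepsilon}<k<\kappa$. Then $e^{-kX}=o(\sigma^2/\ln^2\sigma)$, and Lemma 3 gives $\alpha_b\ge\alpha_1-e^{-kX}$. Letting $\varepsilon\to0$ completes the proof. ∎

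## Convexity of the Lieb-Liniger chemical potential

We verify (3) for finite $\gamma$ from three published results.

**Bethe ansatz [2,13].** Let $Q$ be the Fermi rapidity, and let $Z$ solve

$$
Z(p)-\frac1\pi\int_{-Q}^Q\frac{\gamma\,Z(p')\,dp'}{\gamma^2+(p-p')^2}=1.
$$

Then

$$
\rho=\frac1{2\pi}\int_{-Q}^QZ,\qquad \frac{d\rho}{dQ}=\frac{Z(Q)^2}{\pi},\qquad \mu'(\rho)=\frac{\pi^2\rho}{Z(Q)^4},\qquad \mu(0)=0.
$$

These functions are analytic for $Q\ge0$. Indeed, after rescaling to $[-1,1]$, the integral operator is analytic in $Q$ and has norm below 1. The identities give

$$
\mu'=\frac14\Big(\frac{d\sqrt\rho}{dQ}\Big)^{-2}. \tag{S17}
$$

**Circular capacitor [14].** Two coaxial discs of radius $Q$ at heights $\pm\gamma/2$, held at potentials $\pm1$, carry the charges $\pm\pi^{-1}\int Z=\pm2\rho$ in Gaussian units. Their potential $\Pi_Q(z)$ on the axis therefore has the dipole asymptotics

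$$
z^2\,\Pi_Q(z)\to2\gamma\rho(Q),\qquad z\to+\infty. \tag{S18}
$$

In the upper half-space, the potential equals the probability that Brownian motion hits the upper disc before the midplane.

**Borell's inequality [15].** Let $\pi(x;A,B)$ be the probability that Brownian motion started at $x$ hits $A$ before leaving $B$. For open convex sets $A_i\subset B_i$ and points $x_i\in B_i$,

$$
\pi(x_\lambda;A_\lambda,B_\lambda)\ge\min_{i=0,1}\pi(x_i;A_i,B_i).
$$

The subscript $\lambda\in(0,1)$ denotes the Minkowski combination with weights $1-\lambda$ and $\lambda$.

We now follow Borell's argument for capacities. Apply the inequality in the upper half-space to shrinking neighbourhoods of the discs of radii $Q_0$ and $Q_1$. Take the starting points on the axis at heights $t\sqrt{\rho(Q_i)}$, and let $t\to\infty$. By (S18),

$$
\sqrt{\rho(Q_\lambda)}\ge(1-\lambda)\sqrt{\rho(Q_0)}+\lambda\sqrt{\rho(Q_1)}.
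$$

Thus $\sqrt\rho$ is increasing and concave in $Q$, and (S17) shows that $\mu'$ is nondecreasing. It is also analytic, vanishes at $\rho=0$, and is positive for $\rho>0$. Hence it is strictly increasing, which proves (3). ∎
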